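# Localizing invariants of sheaves on non-Hausdorff spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov computed the finitary localizing invariants of sheaves on a locally compact Hausdorff space, with coefficients in a presheaf of dualizable categories. Lehner treated stably locally compact spaces, with constant coefficients. We prove a formula with arbitrary coefficients for every topological space whose category of sheaves of spectra is dualizable. For spaces covered by stably locally compact open sets it gives compactly supported cohomology, which contains both earlier theorems. For a much larger class it gives a cohomology theory defined over $K(\mathbb S)$. The ring $K(\mathbb S)$ cannot be replaced by $\mathbb S$: every class in $K_n(\mathbb S)$, $n\ge1$, occurs as an attaching map for a space with two Hausdorff strata.

## 1. Introduction

Let $\mathrm{Cat}^{\rm dual}$ be the $\infty$-category of dualizable presentable stable categories and strongly continuous functors. For a topological space $X$, let $\mathcal O(X)$ be its poset of open sets and $\mathrm{Shv}(X)$ its category of sheaves of spectra. We do not hypercomplete.

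A *coefficient system* is a functor $\mathcal C:\mathcal O(X)^{op}\to\mathrm{Cat}^{\rm dual}$. Throughout, $F$ is a finitary localizing invariant with values in a presentable stable category, extended to $\mathrm{Cat}^{\rm dual}$ as in [E1]. The universal such invariant is written $[-]:\mathrm{Cat}^{\rm dual}\to\mathrm{Mot}$, and $\mathbf 1=[\mathrm{Sp}]$. Sheafification is denoted by $(-)^\sharp$.

### Previous results

Efimov [E1] proved that for $X$ locally compact Hausdorff and any coefficient system $\mathcal C$,
$$F(\mathrm{Shv}(X;\mathcal C))\cong\Gamma_c\big(X,F(\mathcal C)^\sharp\big).\tag{1}$$

A sober space is *stably locally compact* (SLC) if it is locally compact and the intersection of any two compact saturated subsets is compact. Its *patch space* $X^p$ has the same points, with the topology generated by the open sets and the complements of compact saturated sets. It is locally compact Hausdorff. Lehner [Le] proved that for $X$ SLC and $\mathcal C$ **constant**,
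$$F(\mathrm{Shv}(X;\mathcal C))\cong\Gamma_c(X^p,F(\mathcal C)).\tag{2}$$

To my knowledge these are the best known results, and neither contains the other. The treatment in [KNP], the version for six-functor formalisms [Z] and the equivariant version [AMN] all concern Hausdorff spaces.

### New results

Call $X$ *dualizable* if $\mathrm{Shv}(X)$ is dualizable. This is the weakest hypothesis under which the left side of (1) can be defined for all $\mathcal C$.

**Theorem A.** *Let $X$ be any dualizable space. Then $\omega_X(U)=[\mathrm{Shv}(U)]$ is a cosheaf of motives on $X$. For every coefficient system $\mathcal C$, the category $\mathrm{Shv}(X;\mathcal C)$ is dualizable, and there is a natural isomorphism*
$$[\mathrm{Shv}(X;\mathcal C)]\cong\int^{U\in\mathcal O(X)}\omega_X(U)\otimes[\mathcal C(U)].$$
*The right side depends only on the sheaf of motives $[\mathcal C]^\sharp$.*

So one cosheaf governs all coefficients and all invariants. The other theorems describe this cosheaf.

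If $X$ is covered by SLC open sets, their patch topologies glue to a locally Hausdorff space $X^p$, with a continuous bijection $\pi:X^p\to X$. In the spirit of [CM], put
$$\Gamma_c(X^p,\mathcal G)=\operatorname*{colim}_{V\subset X^p\text{ Hausdorff open}}\Gamma_c(V,\mathcal G).$$

**Theorem B.** *If $X$ is covered by SLC open sets, then $X$ is dualizable, and for all $\mathcal C$ and $F$,*
$$F(\mathrm{Shv}(X;\mathcal C))\cong\Gamma_c\big(X^p,\pi^*F(\mathcal C)^\sharp\big).$$

This contains (1) and (2), and is already new for SLC spaces. It applies to the underlying space of any scheme. If $X$ is locally compact and locally Hausdorff, for instance a non-Hausdorff manifold, then $X^p=X$ and (1) holds verbatim.

Below, *dimension* means small inductive dimension: $\dim\emptyset=-1$, and $\dim X\le n$ if $X$ has a basis of open sets with boundaries of dimension $\le n-1$. It does not increase on passing to subspaces.

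Call $X$ *tame* if every closed subset that is irreducible or infinite-dimensional contains a nonempty relatively open SLC subset. Tame spaces include:

* all finite-dimensional sober $T_1$ spaces, since their irreducible closed subsets are points;
* all spaces with a well-ordered partition into SLC subspaces $S_\alpha$ such that each $\bigcup_{\beta\le\alpha}S_\beta$ is open.

**Theorem C.** *If $X$ is tame and dualizable, then $\omega_X(U)\cong K(\mathrm{Shv}(U))\otimes_{K(\mathbb S)}\mathbf 1$. Hence for all $\mathcal C$ and $F$,*
$$F(\mathrm{Shv}(X;\mathcal C))\cong\int^{U}K(\mathrm{Shv}(U))\otimes_{K(\mathbb S)}F(\mathcal C(U)).$$

For constant $\mathcal C$, Theorem B has the form $F(\mathrm{Shv}(X;\mathcal C))\cong T_X\otimes F(\mathcal C)$, with a spectrum $T_X$ depending only on $X$. No formula of this form holds in the generality of Theorem C.

**Theorem D.** *For every $n\ge1$ and $x\in K_n(\mathbb S)$ there is a dualizable $T_1$ space $X$, the union of a closed compact Hausdorff subspace and a complementary manifold with boundary, such that*
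$$[\mathrm{Shv}(X)]\cong\operatorname{fib}\big(x:\mathbf 1\to\Sigma^{-n}\mathbf 1\big)\oplus(T\otimes\mathbf 1)$$
*for some finite spectrum $T$. If $x\in K_5(\mathbb S)$ has infinite order, no spectrum $T_X$ satisfies $F(\mathrm{Shv}(X))\cong T_X\otimes F(\mathrm{Sp})$ for both $F=K$ and $F=\mathrm{THH}$.*

The constant-coefficient theorem of Efimov and Lehner is an input to Theorems B–D, but not to Theorem A. I do not know whether tameness can be dropped from Theorem C.

## 2. Background

We use the following known results.

**(F1)** [E1] Colimits in $\mathrm{Cat}^{\rm dual}$ exist and are computed in $\mathrm{Pr}^L$, that is, as limits along right adjoints. An *exact sequence* is a cofiber sequence whose first functor is fully faithful. If an exact sequence of presentable stable categories has strongly continuous functors and a dualizable middle term, then its outer terms are dualizable.

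**(F2)** [BGT, E1] The functor $[-]$ is symmetric monoidal, preserves filtered colimits, and takes exact sequences to cofiber sequences. Every $F$ has the form $\bar F\circ[-]$ with $\bar F$ colimit-preserving. The object $\mathbf 1$ is compact, and $\operatorname{map}(\mathbf 1,[\mathcal A])=K(\mathcal A)$.

**(F3)** [E1] Let $\mathcal A\to\mathcal B\leftarrow\mathcal A'$ be a diagram in $\mathrm{Cat}^{\rm dual}$ in which one functor is a localization. Then the ordinary pullback is dualizable, and $[-]$ preserves it.

**(F4)** [E2] The category $\mathrm{Mot}$ is dualizable.

**(F5)** [Le, Theorem 1.3 and §1.2] SLC spaces are dualizable. For compact SLC spaces $Y$ there is an isomorphism $[\mathrm{Shv}(Y)]\cong\Gamma(Y^p,\mathbb S)\otimes\mathbf 1$. It is natural for pullback along *perfect* maps, meaning continuous maps for which preimages of compact saturated sets are compact. The Hausdorff case is due to Efimov.

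For an open subset $j:U\to X$ with complement $i:Z\to X$, there is an exact sequence
$$\mathrm{Shv}(U)\xrightarrow{j_!}\mathrm{Shv}(X)\xrightarrow{i^*}\mathrm{Shv}(Z).\tag{3}$$
The right adjoints $j^*$ and $i_*$ preserve colimits. So locally closed subspaces of dualizable spaces are dualizable.

If $D$ is a covering sieve of an open set $W$, descent gives
$$\mathrm{Shv}(W)\simeq\operatorname*{colim}_{U\in D}\mathrm{Shv}(U)\tag{4}$$
in $\mathrm{Pr}^L$, with transition functors $j_!$. By (F1), dualizability is therefore a local property of a space.

Finally, colimit-preserving $\mathrm{Mot}$-linear functors $\mathrm{PSh}(X;\mathrm{Mot})\to\mathrm{Mot}$ correspond, by restriction to representables, to functors $\mu:\mathcal O(X)\to\mathrm{Mot}$. The functor attached to $\mu$ is
$$G\longmapsto\int^U\mu(U)\otimes G(U)=\operatorname*{colim}_{V\subset U}\mu(V)\otimes G(U),\tag{5}$$
where the colimit is over the twisted arrow category. Its right adjoint sends $M$ to $\underline{\mathrm{Hom}}(\mu(-),M)$. If $\mu$ is a cosheaf, this presheaf is a sheaf, so (5) factors through sheafification.

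## 3. Proof of Theorem A

Let $r_{UV}:\mathcal C(U)\to\mathcal C(V)$ be the restriction functors, with right adjoints $r_{UV}^R$. The category $\mathrm{PSh}(X;\mathcal C)$ consists of sections of the fibration over $\mathcal O(X)^{op}$ classified by $\mathcal C$. Its colimits are pointwise. A section $\mathcal F$ is a *sheaf* if
$$\mathcal F(U)\xrightarrow{\ \sim\ }\lim_{V\in D}r^R_{UV}\mathcal F(V)$$
for every covering sieve $D$ of every open set $U$.

Define a colimit-preserving functor from coefficient systems to $\mathrm{Cat}^{\rm dual}$ by
$$\Phi(\mathcal C)=\int^U\mathrm{Shv}(U)\otimes\mathcal C(U).$$

**Lemma 1.** *There is an equivalence $\Phi(\mathcal C)\simeq\mathrm{Shv}(X;\mathcal C)$. For a map $\phi:\mathcal C\to\mathcal C'$, the right adjoint of $\Phi(\phi)$ applies $\phi^R$ pointwise.*

*Proof.* By (F1), $\Phi(\mathcal C)=\lim_{V\subset U}\mathrm{Shv}(V;\mathcal C(U))$, with transition functors given by restriction and by $r^R$. This is a full subcategory of
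$$\lim_{V\subset U}\mathrm{Fun}(\mathcal O(V)^{op},\mathcal C(U)).$$
The latter is the oplax limit of the diagram $(\mathcal C(U),r^R)$. By [GHN, §7] it is naturally the category of sections $\mathrm{PSh}(X;\mathcal C)$.

A section $\mathcal F$ corresponds to the family of presheaves $V\mapsto r^R_{UV}\mathcal F(V)$ on the open sets $U$. Since $r^R$ preserves limits, these are all sheaves exactly when $\mathcal F$ is a sheaf. The last assertion is the naturality of this identification for the transformation $\phi^R$. ∎

In particular, $\mathrm{Shv}(X;\mathcal C)$ is dualizable.

**Lemma 2.** *The functor $\Phi$ takes pointwise exact sequences to exact sequences.*

*Proof.* It preserves cofiber sequences. So we must show that $\Phi(\phi)$ is fully faithful when $\phi$ is pointwise fully faithful.

Call a presheaf *negligible* if it vanishes outside $\mathcal O(U)\setminus D$, for some open set $U$ and covering sieve $D$ of $U$. We claim that negligible presheaves generate the kernel $\mathcal N$ of sheafification as a localizing subcategory.

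Let $\mathcal G$ be negligible for $(U,D)$, and let $\mathcal F$ be a sheaf. Then $\mathcal G$ is the relative left Kan extension of its restriction to $\mathcal O(U)$. Also $\mathcal F|_{\mathcal O(U)}$ is the relative right Kan extension of $\mathcal F|_D$, because $D\cap\mathcal O(W)$ covers each open $W\subset U$. Hence
$$\operatorname{map}(\mathcal G,\mathcal F)=\operatorname{map}(\mathcal G|_D,\mathcal F|_D)=0,$$
so $\mathcal G\in\mathcal N$.

Conversely, for $c\in\mathcal C(U)$, let $c_{U,D}$ have value $r_{UV}c$ at $V\in\mathcal O(U)\setminus D$ and value $0$ elsewhere. For any presheaf $\mathcal F$,
$$\operatorname{map}(c_{U,D},\mathcal F)=\operatorname{map}\Big(c,\ \operatorname{fib}\big(\mathcal F(U)\to\lim_{V\in D}r^R_{UV}\mathcal F(V)\big)\Big).$$
So the sheaves are exactly the right orthogonal of the negligible presheaves $c_{U,D}$, with $c$ in a set of generators. This proves the claim.

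Pointwise $\phi^R$ preserves negligible presheaves. It also preserves colimits, since $\phi$ is strongly continuous. Therefore it preserves $\mathcal N$.

By Lemma 1, $\Phi(\phi)\mathcal F=(\phi\mathcal F)^\sharp$, and the unit of the adjunction is
$$\mathcal F\cong\phi^R\phi\mathcal F\longrightarrow\phi^R\big((\phi\mathcal F)^\sharp\big).$$
Its cofiber is a sheaf and lies in $\mathcal N$, so it vanishes. ∎

Since $[-]$ is symmetric monoidal, there is a natural comparison map
$$\gamma_{\mathcal C}:\int^U\omega_X(U)\otimes[\mathcal C(U)]\longrightarrow[\Phi(\mathcal C)].$$
Call $\mathcal C$ *good* if $\gamma_{\mathcal C}$ is invertible. Good systems are closed under filtered colimits. By Lemma 2, if two terms of a pointwise exact sequence are good, so is the third. We show that every system is good.

**Step 1: representable systems.** For $\mathcal A\in\mathrm{Cat}^{\rm dual}$ and $W$ open, let $\mathcal A_W$ be constant with value $\mathcal A$ on $\mathcal O(W)$ and zero elsewhere. By the co-Yoneda lemma, both coends are identified with their term at $V=U=W$. So $\gamma$ is the isomorphism $\omega_X(W)\otimes[\mathcal A]\to[\mathrm{Shv}(W)\otimes\mathcal A]$, and $\mathcal A_W$ is good.

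**Step 2: finite systems.** Let $S\subset\mathcal O(X)$ be a finite set that contains $X$ and is closed under intersections. Let $\rho_S(U)$ be the smallest member of $S$ containing $U$. Call a diagram $\mathcal D:S^{op}\to\mathrm{Cat}^{\rm dual}$ good if $\mathcal D\circ\rho_S$ is good.

Composition with $\rho_S$ preserves pointwise exact sequences. For $W\in S$, we have $\rho_S(U)\subset W$ if and only if $U\subset W$. So the diagram $\mathcal A_W$ on $S$ is good by Step 1.

For a downward closed subset $P\subset S$, let $\mathcal D_P\subset\mathcal D$ equal $\mathcal D$ on $P$ and zero elsewhere. We prove by induction on $|P|$ that every $\mathcal D$ vanishing outside $P$ is good. This is clear for $P=\emptyset$.

Otherwise choose $W\in P$ maximal, and put $P'=P\setminus\{W\}$ and $\mathcal A=\mathcal D(W)$. The canonical map $\mathcal A_W\to\mathcal D$ induces a pointwise equivalence
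$$\mathcal A_W/(\mathcal A_W)_{P'}\xrightarrow{\ \sim\ }\mathcal D/\mathcal D_{P'}.$$
The diagram $\mathcal A_W$ is good, and $(\mathcal A_W)_{P'}$ and $\mathcal D_{P'}$ are good by induction. Hence $\mathcal D$ is good.

**Step 3: all systems.** The sets $S$ of Step 2 form a directed poset. For $S\subset S'$ we have $U\subset\rho_{S'}(U)\subset\rho_S(U)$, and $\rho_S(U)=U$ as soon as $U\in S$. Thus
$$\mathcal C\simeq\operatorname*{colim}_S\ (\mathcal C|_S)\circ\rho_S,$$
and $\mathcal C$ is good.

It remains to show that $\omega_X$ is a cosheaf. Let $D$ be a covering sieve of $W$, and let $\mathcal C$ be constant with value $\mathrm{Sp}$ on $D$ and zero elsewhere. By (4), $\gamma_{\mathcal C}$ is the canonical map $\operatorname{colim}_{U\in D}\omega_X(U)\to\omega_X(W)$. So this map is invertible. The last assertion of Theorem A follows from the remark after (5). ∎

## 4. Proof of Theorem B

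An open subset $U$ of an SLC space $Y$ is SLC, and $U^p$ is an open subspace of $Y^p$. To see the latter, note that compact saturated subsets of $U$ are compact saturated in $Y$. Conversely, let $L\subset Y$ be compact saturated and $y\in U\setminus L$. Choose a compact saturated neighbourhood $N\subset U$ of $y$. Then $\operatorname{int}(N)\setminus(N\cap L)$ is a neighbourhood of $y$ in $U^p$ that misses $L$.

So the SLC open subsets of $X$ form a covering sieve $D$, and $X^p$ is well defined. By (F5) and (4), $X$ is dualizable.

For $U\in D$, let $U^+=U\cup\{\infty\}$, where $U$ is open and the only neighbourhood of $\infty$ is $U^+$. This is a compact SLC space. Its patch space is compact Hausdorff and contains $U^p$ as the open complement of $\infty$.

For $U\subset U'$ in $D$, the collapse map $U'^+\to U^+$ is perfect. Pullback along it restricts to extension by zero $\mathrm{Shv}(U)\to\mathrm{Shv}(U')$. So (3) and (F5) give
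$$\omega_X(U)\cong\operatorname{fib}\big([\mathrm{Shv}(U^+)]\to[\mathrm{Shv}(\{\infty\})]\big)\cong\Gamma_c(U^p,\mathbb S)\otimes\mathbf 1,\tag{6}$$
naturally in $U\in D$.

The functor $G\mapsto\Gamma_c(X^p,\pi^*G^\sharp)$ on presheaves of motives is colimit-preserving and $\mathrm{Mot}$-linear, and it factors through sheafification. It is therefore given by (5) for a cosheaf $\mu$. For $U\in D$,
$$\mu(U)=\operatorname*{colim}_{V\text{ Hausdorff}}\Gamma_c(V\cap U^p,\mathbb S)\otimes\mathbf 1\cong\Gamma_c(U^p,\mathbb S)\otimes\mathbf 1.$$
The last step holds because $V\mapsto V\cap U^p$, as a functor to $\mathcal O(U^p)$, is right adjoint to the inclusion and hence cofinal.

Thus $\mu|_D\cong\omega_X|_D$. A cosheaf is left Kan extended from any covering sieve, so $\mu\cong\omega_X$. Theorem A now gives Theorem B for $F=[-]$.

For general $F$, apply $\bar F$. It commutes with sheafification, $\pi^*$ and $\Gamma_c$, since each is obtained by tensoring its spectrum-valued version with the target category. ∎

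**Example.** For the line with two origins and constant $\mathcal C$, the Mayer–Vietoris square gives $F(\mathrm{Shv}(X;\mathcal C))\cong F(\mathcal C)\oplus\Omega F(\mathcal C)$.

## 5. Proof of Theorem C

Put $R=K(\mathbb S)=\operatorname{End}(\mathbf 1)$. For a motive $M$, let
$$Q(M)=\operatorname{cofib}\big(\operatorname{map}(\mathbf 1,M)\otimes_R\mathbf 1\to M\big).$$
Since $\mathbf 1$ is compact, $Q$ preserves colimits. Also $Q(\mathbf 1)=0$. We must show that $Q(\omega_X(U))=0$ for all open $U$.

Tameness clearly passes to closed subspaces. It also passes to open subspaces $U$. Indeed, let $Z$ be closed in $U$, and irreducible or infinite-dimensional. Its closure $\bar Z$ in $X$ has the same property, so it contains a nonempty open SLC subset. This subset meets the dense open subset $Z\subset\bar Z$ in a nonempty SLC space. So it suffices to treat $U=X$.

By (F4), $\mathrm{Mot}$ is a retract in $\mathrm{Pr}^L$ of a compactly generated category. Hence colimit-preserving functors $H:\mathrm{Mot}\to\mathrm{Sp}$ jointly detect zero objects. Fix such an $H$, and put
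$$g(Y)=HQ[\mathrm{Shv}(Y)]$$
for locally closed $Y\subset X$. It has three properties.

1. If $Y$ is SLC, then $g(Y)=0$, by (6).
2. For a chain of closed subsets $Z_i$, we have $g(\bigcap Z_i)=\operatorname{colim}g(Z_i)$. This follows from (3), from descent for the directed union of the complements, and from (F2).
3. If $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ closed, then $g(Z)=g(Z_1)\times_{g(Z_1\cap Z_2)}g(Z_2)$. Indeed, by (3), the maps $g(Z)\to g(Z_1)$ and $g(Z_2)\to g(Z_1\cap Z_2)$ have the same fiber $g(Z\setminus Z_1)$.

We prove $g(X)=0$ by induction on $\dim X\in\{-1,0,1,\dots,\infty\}$, using the minimal carrier argument of classical dimension theory.

Suppose $0\ne\alpha\in\pi_kg(X)$. By property 2 and Zorn's lemma, there is a minimal closed subset $Z$ with $\alpha|_Z\ne0$. It is nonempty.

If $Z$ had a nonempty open SLC subset $V$, then $g(Z)\to g(Z\setminus V)$ would be an isomorphism by property 1, contradicting minimality. By tameness, $Z$ is therefore reducible and finite-dimensional.

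So $Z$ has two disjoint nonempty open subsets. Inside one of them, choose a nonempty open set $V$ whose boundary $\partial V$ in $Z$ satisfies $\dim\partial V<\dim Z$. By induction, $g(\partial V)=0$. Property 3 gives
$$g(Z)\cong g(\bar V)\oplus g(Z\setminus V).$$
Both $\bar V$ and $Z\setminus V$ are proper closed subsets of $Z$, so $\alpha$ vanishes on both. Then $\alpha|_Z=0$, a contradiction.

This proves the first assertion. The ring $R$ acts naturally on every motive $M$, and $\bar F(N\otimes_RM)\cong N\otimes_R\bar F(M)$ for $R$-modules $N$. The second assertion follows by applying $\bar F$ to Theorem A. ∎

## 6. Proof of Theorem D

### A gluing construction

Let $Z$ be a dualizable space, $\iota:E\to Z$ a closed subspace, and $B$ a finite simplicial complex. Let $p:E\to B$ be a fiber bundle whose fibers are nonempty topological manifolds, possibly with boundary.

The functor $p^*$ has a left adjoint $p_\sharp$, and $p_\sharp\mathbb S_E$ is the local system $b\mapsto\Sigma^\infty_+E_b$. This is standard; see [V, §3] and [HA, Appendix A]. Since $p^*$ preserves colimits, $p_\sharp$ is strongly continuous.

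Put $Y=B\times[0,1)$ and $U=B\times(0,1)$. As sets, let $X=Z\sqcup U$ and $X'=E\sqcup U$. Define $q:X'\to Y$ by $q(e)=(p(e),0)$ on $E$ and by the identity on $U$. Declare $O\subset X$ open if
$$O\cap Z\text{ is open in }Z\quad\text{and}\quad q(O\cap X')\text{ is open in }Y.$$

This family is closed under unions. It is also closed under intersections: since $p$ is open, $q(O_1\cap O_2\cap X')$ is obtained from $q(O_1\cap X')\cap q(O_2\cap X')$ by removing a closed subset of $B\times\{0\}$.

In $X$, the subsets $Z$ and $X'$ are closed, $Z$ and $U$ have their original topologies, and $q$ is continuous and open. As $t\to0$, the point $(b,t)$ converges to every point of the fiber $E_b$. If $Z$ is $T_1$, so is $X$.

**Lemma 3.** *The space $X$ is dualizable, and*
$$[\mathrm{Shv}(X)]\cong\operatorname{fib}\big([p_\sharp\iota^*]:[\mathrm{Shv}(Z)]\to[\mathrm{Shv}(B)]\big).$$

*Proof.* Let $\psi_X:\mathrm{Shv}(U)\to\mathrm{Shv}(Z)$ and $\psi_Y:\mathrm{Shv}(U)\to\mathrm{Shv}(B)$ be the gluing functors $i^*j_*$ for $X$ and $Y$. Let $j'$ and $j_Y$ be the inclusions of $U$ in $X'$ and $Y$.

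Since $q$ is open, the presheaf pullback of $j_{Y*}\mathcal G$ along $q$ is
$$O\longmapsto\mathcal G(q(O)\cap U)=\mathcal G(O\cap U).$$
This is the sheaf $j'_*\mathcal G$. So $j'_*\cong q^*j_{Y*}$, and therefore $\psi_X\cong\iota_*p^*\psi_Y$.

By recollement [HA, §A.8], $\mathrm{Shv}(X)$ is the category of triples
$$\big(\mathcal F\in\mathrm{Shv}(Z),\ \mathcal G\in\mathrm{Shv}(U),\ \mathcal F\to\iota_*p^*\psi_Y\mathcal G\big).$$
By adjunction, the last datum is a map $p_\sharp\iota^*\mathcal F\to\psi_Y\mathcal G$. Recollement for $Y$ then gives
$$\mathrm{Shv}(X)\simeq\mathrm{Shv}(Z)\times_{\mathrm{Shv}(B)}\mathrm{Shv}(Y).$$
The two functors are $p_\sharp\iota^*$ and restriction to $B\times\{0\}$. Both are strongly continuous, and the second is a localization. Now apply (F3), noting that $[\mathrm{Shv}(Y)]=0$ by (1), since $\Gamma_c(B\times[0,1),\mathbb S)=0$. ∎

**Example.** The unitary dual of the real three-dimensional Heisenberg group is its space of coadjoint orbits. It is obtained from $\mathbb R^2$ by applying this construction twice, with $E=\mathbb R^2$ and $B$ a point. So it is dualizable and tame, although it is not covered by SLC open sets. Both attaching maps come from classes in $K_{-2}(\mathbb S)=0$, so its motive is $\Omega^2\mathbf 1\oplus\Omega\mathbf 1\oplus\Omega\mathbf 1$.

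### Realizing a given class

**Lemma 4.** *For a finite simplicial complex $B$ there is an isomorphism $[\mathrm{Shv}(B)]\cong\mathbf 1^B$ with the following property. For a local system $\mathcal L$ of finite spectra, the class $[\mathcal L]\in K_0(\mathrm{Shv}(B))$ corresponds to the composite*
$$B\xrightarrow{\mathcal L}(\mathrm{Sp}^\omega)^\simeq\to\Omega^\infty K(\mathbb S).$$

*Proof.* By (F3) and induction on the number of simplices, restriction to closed simplices gives $[\mathrm{Shv}(B)]\cong\lim_\sigma[\mathrm{Shv}(\sigma)]$. By (F5), the constant sheaf functors give $\mathbf 1\cong[\mathrm{Shv}(\sigma)]$. This defines the isomorphism.

Local systems of finite spectra on $B$ are compact sheaves [E1]. The resulting map $\mathrm{Fun}(B,\mathrm{Sp}^\omega)^\simeq\to\Omega^\infty K(\mathrm{Shv}(B))$ commutes with pullback. It is therefore the limit over $\sigma$ of the constant diagram of maps $(\mathrm{Sp}^\omega)^\simeq\to\Omega^\infty K(\mathbb S)$. ∎

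We need two classical results on the algebraic $K$-theory of spaces.

* **Waldhausen** [W]. The zero component of $\Omega^\infty K(\mathbb S)$ is $BGL_\infty(\mathbb S)^+$. The functor $A(-)$ takes $m$-connected maps to $m$-connected maps for $m\ge2$.
* **Dwyer–Weiss–Williams** [DWW]; see also [FLS, Theorem 11.1]. Let $\mathrm{Wh}(N)$ be the cofiber of the assembly map $N_+\wedge A(*)\to A(N)$. A fibration over a compact manifold $B$ with homotopy finite fiber $N$ is fiber homotopy equivalent to a bundle of compact topological manifolds if and only if an obstruction in the twisted cohomology group $H^0(B;\mathrm{Wh}(N))$ vanishes. Boundaries are allowed.

The latter theorem is used in a similar way in [KW] to produce manifold bundles detected by $K$-theory.

**Lemma 5.** *Let $x\in K_n(\mathbb S)$ with $n\ge1$. There exist a compact triangulated manifold $B$, a map $f:B\to S^n$ and a bundle $p:E\to B$ of nonempty compact topological manifolds such that:*

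1. *the induced map $\Sigma^\infty_+B\to\mathbb S^n$ has a section;*
2. *$[p_\sharp\mathbb S_E]=f^*x$.*

*Proof.* Pull back the acyclic map $BGL_\infty(\mathbb S)\to BGL_\infty(\mathbb S)^+$ along $x$. This gives an acyclic map $\tilde B\to S^n$, which is a stable equivalence.

Since $\mathbb S^n$ is compact, a section of $\Sigma_+^\infty\tilde B\to\mathbb S^n$ factors through $\Sigma^\infty_+B$ for a connected finite complex $B$ mapping to $\tilde B$. Replace $B$ by a regular neighbourhood in Euclidean space. This gives $f$ and assertion 1.

The map $B\to BGL_\infty(\mathbb S)$ factors through some $BGL_k(\mathbb S)$. It classifies a local system $\mathcal L$ with fiber $\mathbb S^{\oplus k}$, and $[\mathcal L]=k+f^*x$ by Lemma 4.

By the Freudenthal theorem, for all sufficiently large $d$ the local system $\Sigma^d\mathcal L$ is the fiberwise suspension spectrum of a pointed fibration with fiber $\bigvee^kS^d$. Choose such a $d$ even and at least $\dim B+3$. Take the fiberwise wedge with the constant family $\bigvee^{k+1}S^{d+1}$, and call the resulting fiber $N$. The fiberwise unreduced suspension spectrum has class
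$$1+(k+f^*x)-(k+1)=f^*x.$$

The space $N$ is $(d-1)$-connected. So both $N\wedge A(*)$ and $\operatorname{cofib}(A(*)\to A(N))$ have no homotopy below degree $d$, and the same holds for $\mathrm{Wh}(N)$. Hence $H^0(B;\mathrm{Wh}(N))=0$. By [DWW], the fibration is fiber homotopy equivalent to a bundle $p$ of compact manifolds, and this bundle satisfies assertion 2. ∎

*Proof of Theorem D.* Take $p:E\to B$ from Lemma 5. Let $Z$ be the closed cone on $E$, and form $X$ as in Lemma 3.

The space $Z$ is compact Hausdorff and contractible. By (F5) and homotopy invariance of sheaf cohomology, the constant sheaf functor gives $\mathbf 1\cong[\mathrm{Shv}(Z)]$. Lemmas 3–5 give
$$[\mathrm{Shv}(X)]\cong\operatorname{fib}\big(\mathbf 1\xrightarrow{x}\Sigma^{-n}\mathbf 1\xrightarrow{f^*}\mathbf 1^B\big).$$
By assertion 1 of Lemma 5, $f^*$ is the inclusion of a direct summand, with complement $T'\otimes\mathbf 1$ for a finite spectrum $T'$. This proves the formula, with $T=\Sigma^{-1}T'$.

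By Waldhausen and Borel [W, Bo], $K_i(\mathbb S)\otimes\mathbb Q\cong K_i(\mathbb Z)\otimes\mathbb Q$ is $\mathbb Q$ for $i=0,5,9,13,\dots$ and zero otherwise. Let $x\in K_5(\mathbb S)$ have infinite order, and let $r<\infty$ be the rank of $\pi_0(T\otimes K(\mathbb S))$.

Multiplication by $x$ is a rational isomorphism $K_0(\mathbb S)\to K_5(\mathbb S)$, and $K_6(\mathbb S)\otimes\mathbb Q=0$. So $K_0(\mathrm{Shv}(X))$ has rank $r$.

Suppose that $T_X$ exists. Since $\mathrm{THH}(\mathrm{Sp})=\mathbb S$, we have $T_X\cong\mathrm{THH}(\mathrm{Shv}(X))$. The image of $x$ in $\pi_5\mathbb S$ is rationally zero, so
$$T_X\otimes\mathbb Q\cong(\mathbb S\oplus\mathbb S^{-6}\oplus T)\otimes\mathbb Q.$$
Then $\pi_0(T_X\otimes K(\mathbb S))$ has rank $r+1$, a contradiction. ∎
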